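\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Langevin dynamics with L\'evy noises]{$L^2$-exponential ergodicity of Langevin dynamics with L\'evy noises: light tails, heavy tails and resonance}
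\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langevin dynamics driven by a pure jump L\'evy process has in general no explicit invariant measure, so the usual hypocoercivity methods do not apply to it. We show that its $L^2$-exponential ergodicity is governed by the tail of the L\'evy measure. For tempered and truncated stable noises, and more generally for regular tails of stretched exponential or faster decay, we prove $L^2$-exponential ergodicity, hypercontractivity and exponential decay of relative entropy. This holds for every friction and for a class of potentials that includes non-convex polynomial, Lennard-Jones and Coulomb potentials. Conversely, for potentials of quadratic growth, a stretched exponential moment is necessary under a non-return condition that holds for all large frictions. For $\alpha$-stable noise and a bounded perturbation of a linear force, $L^2$-exponential ergodicity holds if and only if all normal modes are underdamped and their frequencies are commensurate. The proofs rest on time reversal and on estimates for the unknown invariant measure.

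\medskip
\noindent\textbf{Keywords:} Langevin dynamics; L\'evy noise; hypocoercivity; hypercontractivity; singular potential

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 60G51, 35Q84, 37A25.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Background}
A mechanical system with potential energy $U$, friction $\gamma>0$ and random forcing $(L_t)_{t\ge0}$ is described by the Langevin equation
\begin{equation}\label{SDE}
\begin{cases}
\dd X_t=V_t\,\dd t,\\
\dd V_t=-\big(\nabla U(X_t)+\gamma V_t\big)\,\dd t+\dd L_t.
\end{cases}
\end{equation}
Let $(P_t)_{t\ge0}$ be the semigroup of $Z_t=(X_t,V_t)$, and let $\mu$ be an invariant probability measure. We say that $(Z_t)_{t\ge0}$ is \emph{$L^2$-exponentially ergodic} if, for some $C,c>0$,
\begin{equation}\label{gap}
\Var_\mu(P_tf)\le C\e^{-ct}\Var_\mu(f),\qquad f\in L^2(\mu),\ t\ge0.
\end{equation}
For Brownian forcing, $\mu$ is a Gibbs measure and \eqref{gap} is the model result of the theory of hypocoercivity \cite{Villani,DMS}.

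For pure jump L\'evy forcing, convergence to equilibrium is known in Wasserstein type and weighted total variation distances. See \cite{BW1} for a coupling approach, \cite{BFW} for singular potentials, \cite{BGNW} for irregular drifts, and \cite{PR} for an approach through the maximum principle. Since the process is not reversible, such estimates do not imply \eqref{gap}; see \cite{KM}.

The $L^2$ problem was taken up by Bao and Wang \cite{BW2}, whose paper is the starting point of this one. They identify the absence of a formula for $\mu$ as the main obstacle. They avoid it by changing the equation: the friction is replaced by the drift $\e^{\Phi}\nabla(-\Delta)^{\alpha/2-1}\e^{-\Phi}$, which keeps $\e^{-U-\Phi}$ invariant under $\alpha$-stable noise. They then prove \eqref{gap} for the modified system, with a kinetic energy $\Phi$ of logarithmic growth. The $L^2$ results in \cite{AHHT,BDL} also use an explicit local equilibrium and involve no confining potential.

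When the invariant measure is not explicit, decay estimates have been obtained for kinetic equations with Brownian noise and Lipschitz drifts that are dissipative at large distances \cite{Mon,HKMR}, and for strongly dissipative equations with non-degenerate jumps \cite{Wang1}. The spectral theory of linear L\'evy driven equations is studied in \cite{Sarkar}. To our knowledge, none of this work decides whether the L\'evy driven equation \eqref{SDE} itself satisfies \eqref{gap}. That is the question addressed here.

\subsection{Setting}
Let $d=nk$ and $L=(L^1,\dots,L^n)$, where the blocks $L^i$ are independent copies of a symmetric pure jump L\'evy process in $\R^k$ with L\'evy measure $\nu$. The case $n=1$ is that of a single isotropic noise, and $n>1$ describes independently forced particles. The position lies in a connected open set $\mathcal O\subset\R^d$, and the state space is $\mathcal X=\mathcal O\times\R^d$. We put
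$$\bar\nu(r)=\nu(\{|u|>r\}),$$
and we write $\phi_t$ for the flow of \eqref{SDE} with $L=0$.

The following picture explains why the tail $\bar\nu$ matters. Suppose that the stationary process is observed at very high energy. If the tail is light, the likely cause is a recent burst of jumps, and the state says little about the distant past. If the tail is heavy, one old jump followed by deterministic relaxation is more likely than two recent jumps. Jumps change only the velocity, so after a large jump the orbit starts close to the subspace $\{x=0\}$. Unless the orbit comes back to this subspace, the present state reveals the age of the jump, however old it is. This memory is incompatible with \eqref{gap}.

\subsection{Main results}
We impose the following conditions on the noise and the potential.
\begin{enumerate}
\item[$({\bf A}_\nu)$] {\it The measure $\nu$ is invariant under orthogonal maps of $\R^k$. For some $\alpha\in(0,2)$, $c_0>0$ and $r_0\in(0,\infty]$,}
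$$\nu(\dd u)\ge c_0|u|^{-k-\alpha}\I_{\{|u|\le r_0\}}\,\dd u.$$
\item[$({\bf A}_U)$] {\it The function $U\in C^2(\mathcal O;[1,\infty))$ has compact sublevel sets. There are constants $C,N\ge1$ and a vector field $\Xi\in C^1(\mathcal O;\R^d)$ such that}
$$|\nabla U|+\|\nabla^2U\|\le CU^N,\qquad |\Xi|^2\le CU,\qquad \|\nabla\Xi\|\le C,\qquad \<\Xi,\nabla U\>\ge U-C.$$
\item[$({\bf T})$] {\it There is $M>1$ such that $\bar\nu(Mr)\le\bar\nu(r)^2$ for all large $r$.}
\end{enumerate}

\begin{remark}\label{rem:ex}
Conditions $({\bf A}_\nu)$ and $({\bf T})$ hold for $\nu(\dd u)=|u|^{-k-\alpha}\e^{-b|u|^\beta}\dd u$ with any $b,\beta>0$, and for truncated and relativistic stable noises. Up to an additive constant, $({\bf A}_U)$ holds in the following two cases.
\begin{enumerate}
\item[(a)] $U\in C^2(\R^d)$ satisfies $\<x,\nabla U(x)\>\ge c|x|^q-C$ and $\|\nabla^2U(x)\|\le C(1+|x|)^{q-2}$ for some $q\ge2$.
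\item[(b)] $U(x)=\sum_iU_0(x^i)+\sum_{i<j}\Psi(|x^i-x^j|)$ on $\mathcal O=\{x^i\ne x^j\text{ for }i\ne j\}$. Here $k\ge2$, $U_0$ is as in (a), and $\Psi(r)=r^{-12}-r^{-6}$ or $\Psi(r)=r^{-s}$ with $s>0$.
\end{enumerate}
We check this at the end of Section \ref{sec3}.
\end{remark}

Let $\Ent(\eta|\mu)$ denote the relative entropy of $\eta$ with respect to $\mu$.

\begin{theorem}\label{thm:light}
Assume $({\bf A}_\nu)$, $({\bf A}_U)$ and $({\bf T})$, and let $\gamma>0$. Then \eqref{SDE} has a unique invariant probability measure $\mu$, and the following hold.
\begin{enumerate}
\item[(i)] The process is $L^2$-exponentially ergodic.
\item[(ii)] $\|P_t\|_{L^2(\mu)\to L^4(\mu)}=1$ for all large $t$.
\item[(iii)] There are $C,c>0$ such that $\Ent(\eta P_t|\mu)\le C\e^{-ct}\Ent(\eta|\mu)$ for all initial laws $\eta$ and all $t\ge0$.
\end{enumerate}
\end{theorem}

For the converse we consider potentials of quadratic growth. Let $x_t(u)$ be the position component of $\phi_t(0,u)$.
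\begin{enumerate}
\item[$({\bf B}_U)$] {\it $U\in C^2(\R^d)$ has a bounded Hessian, and $\liminf_{|x|\to\infty}\<x,\nabla U(x)\>/|x|^2>0$.}
\item[$({\bf N})$] {\it For every $T>1$,}
$$\liminf_{r\to\infty}\ \frac1r\max_{|u|=r}\ \min_{1\le t\le T}|x_t(u)|>0.$$
\end{enumerate}
Condition $({\bf N})$ says that some fast orbit leaving the origin does not come back to it.

\begin{theorem}\label{thm:heavy}
Let $n=1$, and assume $({\bf A}_\nu)$, $({\bf B}_U)$ and $({\bf N})$. If \eqref{gap} holds for some invariant probability measure, then
\begin{equation}\label{moment}
\int_{\{|u|>1\}}\e^{|u|^\beta}\,\nu(\dd u)<\infty\quad\text{for some }\beta>0.
\end{equation}
Moreover, under $({\bf B}_U)$, condition $({\bf N})$ holds whenever
\begin{equation}\label{over}
\gamma^2\ge4\limsup_{|x|\to\infty}\frac{\<x,\nabla U(x)\>}{|x|^2}.
\end{equation}
\end{theorem}

For regular tails the two theorems give an exact criterion.

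\begin{corollary}\label{cor}
Let $n=1$, and assume $({\bf A}_\nu)$, $({\bf B}_U)$ and $({\bf N})$. Suppose that $\chi:=\lim_{r\to\infty}\log\bar\nu(2r)/\log\bar\nu(r)$ exists in $[1,\infty]$, with $\chi=\infty$ if the jumps are bounded. Then the process is $L^2$-exponentially ergodic if and only if \eqref{moment} holds. In that case all conclusions of Theorem \ref{thm:light} hold.
\end{corollary}

For stable noise and asymptotically linear forces, the exceptional cases can be listed.

\begin{theorem}\label{thm:stable}
Let $L$ be a rotationally invariant $\alpha$-stable process in $\R^d$, with $\alpha\in(0,2)$. Let $U\in C^2(\R^d)$ have a bounded Hessian. Assume that $\nabla U(x)-\mathsf Kx$ is bounded, where $\mathsf K$ is a symmetric matrix with eigenvalues $\kappa_1,\dots,\kappa_d>0$. Then there is a unique invariant probability measure, and the process is $L^2$-exponentially ergodic if and only if
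\begin{equation}\label{res}
\gamma^2<4\min_i\kappa_i\qquad\text{and}\qquad\sqrt{\frac{4\kappa_i-\gamma^2}{4\kappa_j-\gamma^2}}\in\mathbb Q\quad\text{for all }i,j.
\end{equation}
\end{theorem}

\begin{remark}
(1) If $\mathsf K=\kappa I$, the transition occurs exactly at critical damping $\gamma=2\sqrt\kappa$. If $\mathsf K$ is not scalar, \eqref{gap} holds for at most countably many $\gamma$. When \eqref{gap} fails, the semigroup property forces $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}=1$ for every $t$, although the process is geometrically ergodic.

(2) Finiteness of all moments is not enough. Under $({\bf B}_U)$ and \eqref{over}, estimate \eqref{gap} fails for $\nu(\dd u)=|u|^{-d-\alpha}\e^{-\log^2(1+|u|)}\dd u$.

(3) We make no claim about heavy tails combined with superquadratic or singular potentials, or about irregular tails that satisfy \eqref{moment} but not $({\bf T})$. The constants in our estimates are not explicit.
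\end{remark}

Section \ref{sec2} gives criteria for \eqref{gap} that do not involve the generator. Theorem \ref{thm:light} is proved in Section \ref{sec3}, and the remaining results in Section \ref{sec4}. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $|B|$ is the Lebesgue measure of a set $B$.

\section{A General framework}\label{sec2}
Let $(P_t)_{t\ge0}$ be a Markov semigroup with invariant probability measure $\mu$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. Consider the following conditions.
\begin{enumerate}
\item[$({\bf H}_0)$] {\it $P_t(z,\cdot)\to\mu$ in total variation for every $z$.}
\item[$({\bf H}_1)$] {\it For some $T,C>0$ and all $f\ge0$, $\|P_Tf\|_2\le\frac12\|f\|_2+C\|f\|_1$.}
\item[$({\bf H}_2)$] {\it For some $T,C,\delta>0$ and all measurable sets $A,B$,}
$$\mu(\I_AP_T\I_B)\le C\big(\mu(A)\vee\mu(B)\big)^{1+\delta}.$$
\end{enumerate}

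\begin{theorem}\label{thm:abs}
\begin{enumerate}
\item[(1)] $({\bf H}_0)$ and $({\bf H}_1)$ imply \eqref{gap}.
\item[(2)] $({\bf H}_0)$ and $({\bf H}_2)$ imply {\rm(i)--(iii)} of Theorem \ref{thm:light}.
\item[(3)] If \eqref{gap} holds, there is $T\ge2$ with the following property: whenever $\mu(B)\le1/4$ and $P_T\I_B\ge1/2$ on $A$, we have $10\mu(A)\le\mu(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By $({\bf H}_0)$ and dominated convergence, $\|P_s-\mu\|_{\infty\to1}\to0$. Since $\|f\I_{\{|f|>R\}}\|_1\le\|f\|_2^2/R$, also $\|P_s-\mu\|_{2\to1}\to0$. If $\mu(f)=0$, apply $({\bf H}_1)$ to $|P_sf|$. This gives $\|P_{T+s}f\|_2\le\frac34\|f\|_2$ for a fixed large $s$, and \eqref{gap} follows.

(2) We also have $\mu(\I_AP_T\I_B)\le\mu(A)\wedge\mu(B)$. A weighted geometric mean of the two bounds gives
$$\mu(\I_AP_T\I_B)\le C\mu(A)^\theta\mu(B)^\theta,\qquad\theta=\frac{1+\delta}{2+\delta}>\frac12.$$
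Fix $p\in(1/\theta,2)$, with conjugate exponent $p'>2$. Markov's inequality gives $\int_0^\infty\mu(|f|>s)^\theta\dd s\le C\|f\|_p$. By the layer cake formula, $P_T$ is therefore bounded from $L^p$ to $L^{p'}$. Interpolating $L^p$ between $L^1$ and $L^2$ gives $({\bf H}_1)$, and so (i).

By interpolation with $L^\infty$, $P_T$ is bounded from $L^{sp}$ to $L^{sp'}$ for every $s\ge1$. Some power of $P_T$ is thus bounded from $L^2$ to $L^4$. Together with (i), this shows that for large $t$ we have $\|P_tg\|_4\le\frac12\|g\|_2$ whenever $\mu(g)=0$. For such $g$ and any $a\in\R$,
$$\mu\big((a+P_tg)^4\big)\le a^4+8a^2\|P_tg\|_4^2+3\|P_tg\|_4^4\le(a^2+\|g\|_2^2)^2.$$
This is (ii).

For such $t$ and bounded $\varphi$, Jensen's inequality, the variational formula for the entropy and (ii) give
$$\eta(P_t\varphi)\le\tfrac12\eta\big(\log(P_t\e^{\varphi/2})^4\big)\le\tfrac12\Ent(\eta|\mu)+\log\mu(\e^\varphi).$$
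Hence $\Ent(\eta P_t|\mu)\le\frac12\Ent(\eta|\mu)$. Relative entropy does not increase along the semigroup, so (iii) follows.

(3) Choose $T\ge2$ with $\|P_T-\mu\|_{2\to2}\le1/13$. Then
$$\tfrac12\mu(A)\le\mu(A)\mu(B)+\tfrac1{13}\sqrt{\mu(A)\mu(B)},$$
so $\mu(A)\le\frac{16}{169}\mu(B)$.
\end{proof}

\begin{remark}
The ingredients of this proof are known. Criteria of type $({\bf H}_1)$ go back to \cite{Hino,Wu}. The link between set estimates and hypercontractivity appears in \cite{AG}. The passage from hyperboundedness to entropy decay is used for Hamiltonian diffusions in \cite{Wang2}. The point for us is that $({\bf H}_2)$ can be checked from estimates of $\mu$ on a logarithmic scale.
\end{remark}

\section{Proof of Theorem \ref{thm:light}}\label{sec3}
We verify $({\bf H}_0)$ in Proposition \ref{prop:Harris}. Condition $({\bf H}_2)$ will follow from the upper and lower bounds in Propositions \ref{prop:upper} and \ref{prop:lower}. Up to and including Proposition \ref{prop:Harris}, we assume only $({\bf A}_\nu)$, $({\bf A}_U)$ and
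\begin{equation}\label{pmom}
\int_{\{|u|>1\}}|u|^p\,\nu(\dd u)<\infty\quad\text{for some }p\in(0,1].
\end{equation}

Let $\hat Z$, with semigroup $\hat P_t$, solve \eqref{SDE} with $-\gamma$ in place of $\gamma$. Put $J(x,v)=(x,-v)$. If $L$ is replaced by a fixed c\`adl\`ag path $\ell$, both equations become ordinary differential equations for $(X,V-\ell)$. Their maximal solutions are $C^1$ in the initial point and continuous in $\ell$ for the uniform norm. The two generators are $\mathscr D_\pm+\mathscr J$, where $\mathscr J$ is the generator of $L$ acting in $v$ and
$$\mathscr D_\pm=\<v,\nabla_x\>-\<\nabla U\pm\gamma v,\nabla_v\>.$$

We use an energy with a cross term, as is customary for Langevin dynamics (see e.g.\ \cite{LM,BFW}). Choose $\varepsilon>0$ so small that $\varepsilon\|\nabla\Xi\|\le\gamma/2$ and $(\frac92\gamma\varepsilon+2\varepsilon^2)|\Xi|^2\le U$. Set
$$w=v+\varepsilon\Xi(x),\qquad\V=(|w|^2+2U)^{1/2}.$$
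The sublevel sets of $\V$ are compact in $\mathcal X$, and
\begin{equation}\label{Vprop}
|v|\le\tfrac32\V,\qquad\V\circ J\le2\V,\qquad|\nabla_v\V|\le1,\qquad\|\nabla_v^2\V\|\le1.
\end{equation}

\begin{lemma}\label{lem:Lyap}
With $\lambda=(\varepsilon\wedge\gamma)/4$,
$$\mathscr D_+\V\le-\lambda\V+C,\qquad\mathscr D_-\V\le-\lambda\V+C(1+|w|),\qquad\mathscr J\V^p\le C.$$
In particular, neither $Z$ nor $\hat Z$ explodes.
\end{lemma}

\begin{proof}
A direct computation gives
$$\V\,\mathscr D_\pm\V=-\varepsilon\<\Xi,\nabla U\>+\big\<w,(\varepsilon\nabla\Xi\mp\gamma)(w-\varepsilon\Xi)\big\>.$$
The term that is bilinear in $w$ and $\Xi$ is at most $\frac32\gamma\varepsilon|w||\Xi|\le\frac\gamma4|w|^2+\frac\varepsilon2U$. Hence
$$\V\,\mathscr D_+\V\le-\tfrac\varepsilon2U-\tfrac\gamma4|w|^2+C,\qquad\V\,\mathscr D_-\V\le-\tfrac\varepsilon2U+2\gamma|w|^2+C.$$
The first two bounds follow, since $|w|\le\V$. The third follows from \eqref{Vprop} and \eqref{pmom}. Both generators thus map $\V^p$ to a function bounded above by $C\V^p$, which excludes explosion.
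\end{proof}

\begin{lemma}\label{lem:dual}
If a measure $\eta$ has density $f$, then $\eta P_t$ has density $\e^{\gamma dt}\big(\hat P_t(f\circ J)\big)\circ J$.
\end{lemma}

\begin{proof}
For a fixed driving path, the map $z\mapsto Z_t^z$ is a diffeomorphism from its domain onto its image. By Liouville's formula its Jacobian is $\e^{-\gamma dt}$. Its inverse is $y\mapsto J\hat Z_t^{Jy}$, where $\hat Z$ is driven by $s\mapsto L_t-L_{(t-s)-}$. This reversed path has the same law as $L$ on $[0,t]$. Change variables in $\int f(z)g(Z^z_t)\,\dd z$ and take expectations.
\end{proof}

\begin{lemma}\label{lem:short}
Let $N_1=2N+2$, and let $r$ be large. Suppose that $\V(x,v)\le r$, $\tau\le r^{-N_1}$ and $\sup_{s\le\tau}|\ell_s|\le r$. For either sign of the friction, the solution from $(x,v)$ driven by $\ell$ exists on $[0,\tau]$ and satisfies
$$|\V(X_s,V_s)-\V(x,v+\ell_s)|\le1,\qquad\|\nabla^2U(X_s)\|\le Cr^{2N},\qquad s\le\tau.$$
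\end{lemma}

\begin{proof}
As long as $|U(X_s)-U(x)|$ and $|V_s-v-\ell_s|$ stay below $1$, we have $U(X_s)\le r^2$ and $|V_s|\le3r$. Then these two quantities, and also $|\Xi(X_s)-\Xi(x)|$, are at most $C\tau r^{2N+1}\le C/r$. By continuity this remains true on $[0,\tau]$.
\end{proof}

To obtain densities, we use two jumps per block as integration variables, a standard device for jump equations. Fix $\tau\in(0,1]$ and a finite $a\in(0,r_0]$. By $({\bf A}_\nu)$ we can write $L=L'+L''$ with independent symmetric L\'evy processes, where the blocks of $L''$ are independent compound Poisson processes with rate $c_1a^{-\alpha}$ and jumps uniform in $\{|u|\le a\}$. Let $\Omega_a$ be the event that each block of $L''$ jumps both in $[0,\tau/3]$ and in $[2\tau/3,\tau]$. Then
\begin{equation}\label{Omega}
\Pp(\Omega_a^c)\le2n\exp(-c_1a^{-\alpha}\tau/3).
\end{equation}
On $\Omega_a$, select the first jump of each block of $L''$ in each of the two intervals. Let $\mathbf u\in\R^{2d}$ be the vector of these $2n$ jumps, and let $\ell$ be the path of $L$ with them removed. Given $\ell$ and the selected times, $\mathbf u$ is uniform on the convex set $Q_a=\{|u|\le a\}^{2n}$. We write $Z_\tau(\mathbf u)$ for the resulting state at time $\tau$.

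\begin{lemma}\label{lem:two}
There are $\varepsilon_0,c,C>0$, depending only on $n$ and $k$, with the following property. Fix the initial point, $\ell$ and the selected times. Suppose that for every $\mathbf u\in Q_a$ the solution exists on $[0,\tau]$ and
$$\gamma\tau+\tau^2\sup_{s\le\tau}\|\nabla^2U(X_s)\|\le\varepsilon_0.$$
Then the conditional law of $Z_\tau$ has a density bounded by $C(\tau a^2)^{-d}$. On the ball of radius $c\tau a$ about $Z_\tau(0)$, this density is at least $c(\tau a^2)^{-d}$.
\end{lemma}

\begin{proof}
Let $F(\mathbf u)=(X_\tau/\tau,V_\tau)$. The derivative $(\xi,\zeta)$ of $(X,V)$ in a unit direction $\mathbf u'$ solves
$$\dd\xi=\zeta\,\dd s,\qquad\dd\zeta=-\big(\nabla^2U(X)\xi+\gamma\zeta\big)\dd s+\dd\ell',$$
where $\ell'$ is the step path with jumps $\mathbf u'$ at the selected times. Hence $\sup|\zeta-\ell'|\le\varepsilon_0\sup|\zeta|$. It follows that $\|\nabla F-D\|\le C\varepsilon_0$, where $D\mathbf u'=(\tau^{-1}\int_0^\tau\ell'_s\,\dd s,\ell'_\tau)$.

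On a coordinate with selected times $s_1<s_2$, the map $D$ acts by the matrix
$$\begin{pmatrix}1-s_1/\tau&1-s_2/\tau\\1&1\end{pmatrix},$$
whose determinant is at least $1/3$. So $D$ and $D^{-1}$ are uniformly bounded, and $\|D^{-1}\nabla F-I\|\le1/2$ on $Q_a$ for small $\varepsilon_0$. Therefore $F$ is injective, $c\le|\det\nabla F|\le C$, and $F(Q_a)$ contains the ball of radius $ca$ about $F(0)$. The change of variables formula gives the result.
\end{proof}

\begin{proposition}\label{prop:Harris}
There is a unique invariant probability measure $\mu$, and $({\bf H}_0)$ holds. For each compact $\mathcal K\subset\mathcal X$ there is $c>0$ such that $\mu(\dd y)\ge c\I_{\mathcal K}(y)\,\dd y$.
\end{proposition}

\begin{proof}
A symmetric pure jump L\'evy process stays in any given ball about the origin during $[0,t]$ with positive probability. To see this, forbid the jumps above a small level and apply Doob's inequality to the others. Also, $L''$ follows any continuous path from the origin to any given accuracy with positive probability. Hence so does $L$.

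Any two points of $\mathcal X$ are joined in time $t>0$ by a solution with a continuous driving path: insert into the equation a smooth curve in $\mathcal O$ with the prescribed end positions and velocities. By continuity and compactness, for every non-empty open $O\subset\mathcal X$,
\begin{equation}\label{irr}
\inf_{z\in\mathcal K}P_t(z,O)>0,\qquad\inf_{z\in\mathcal K}\hat P_t(z,O)>0.
\end{equation}

Fix $z_0\in\mathcal X$, a large $r$, $\tau=r^{-N_1}$ and $a=r_0\wedge1$. Consider the event that $\Omega_a$ occurs, that $L''$ has no jumps in $[0,\tau]$ other than the selected ones, and that $\sup_{s\le\tau}|L'_s|\le\delta$. It has positive probability. On this event Lemmas \ref{lem:short} and \ref{lem:two} apply for initial points near $z_0$. Moreover, $Z_\tau(0)$ is as close to $\phi_\tau(z_0)$ as we wish if $\delta$ is small and the initial point is close to $z_0$. So there are non-empty open sets $O_1,O_2$ with
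$$P_\tau(z,\dd y)\ge c\I_{O_2}(y)\,\dd y,\qquad z\in O_1.$$
By Lemma \ref{lem:dual} and \eqref{irr}, for $z,y\in\mathcal K$,
\begin{equation}\label{minor}
P_3(z,\dd y)\ge cP_1(z,O_1)\,\hat P_{2-\tau}(Jy,JO_2)\,\dd y\ge c'\,\dd y.
\end{equation}

Lemma \ref{lem:Lyap} gives $P_3\V^p\le\e^{-3p\lambda}\V^p+C$. Harris' theorem \cite[Theorem 1.2]{HM} states that such a drift condition, with a minorization on every sublevel set, implies the existence of a unique invariant probability measure and geometric convergence to it in total variation. Apply it to $P_3$. By uniqueness the resulting $\mu$ is invariant for every $P_t$, and $({\bf H}_0)$ follows. Integrating \eqref{minor} against $\mu$ gives the last assertion.
\end{proof}

For the rest of this section we assume $({\bf T})$. Put $h(s)=\log^+(1/\bar\nu(s))\in[0,\infty]$, and fix $s_0\in(0,1)$ with $\bar\nu(s_0)\ge1$. After enlarging $M$,
\begin{equation}\label{hT}
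h(Ms)\ge2h(s)+1,\qquad s\ge s_0/2.
\end{equation}
So $h$ grows at least like a positive power, $\nu$ has all moments at infinity, and we take $p=1$ in \eqref{pmom}. Define the non-decreasing function
$$\psi(r)=\min_{m\in\mathbb N}\ m\big(h(r/m)+\log r\big),\qquad r\ge2.$$
It measures the cost of producing an increment of size $r$ in a short time, using the best number $m$ of jumps. Every minimizer satisfies $m\le\lceil r/s_0\rceil$, and so $r/m\ge s_0/2$.

\begin{lemma}\label{lem:psi}
There is $\beta\in(0,1)$ such that, for all large $r$ and all $K\ge1$,
$$\psi(2r)\le4\psi(r),\qquad\psi(Kr)\ge\tfrac12K^\beta\psi(r),\qquad cr^\beta\le\psi(r)\le Cr\log r.$$
\end{lemma}

\begin{proof}
Doubling $m$ gives the first inequality, and the choice $m=\lceil r/s_0\rceil$ gives the last. For the other two it suffices to show that $\psi(r')\ge2\psi(r)$ for $r'=4M^2r$. Let $m$ be a minimizer for $r'$. If $m\ge4$, then $m'=\lceil m/4\rceil$ satisfies $m'\le m/2$ and $r/m'\le r'/m$, so $\psi(r)\le\psi(r')/2$. If $m<4$, then for large $r$,
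$$\psi(r')\ge h(M^2r)\ge4h(r)\ge2(h(r)+\log r)\ge2\psi(r).\qedhere$$
\end{proof}

The next two lemmas show that $\psi$ controls the noise from both sides. Let $\nu_L$ be the L\'evy measure of $L$, and let $\tilde{\mathcal N}$ be its compensated jump measure.

\begin{lemma}\label{lem:mart}
There are $c,C>0$ such that, for every real predictable $g$ with $|g(s,u)|\le|u|$ and every $r\ge2$,
$$\Pp\Big(\sup_{t\le1}\Big|\int_0^t\!\!\int g(s,u)\,\tilde{\mathcal N}(\dd s,\dd u)\Big|>r\Big)\le C\e^{-c\psi(r)}.$$
\end{lemma}

\begin{proof}
We may take $r$ large. A jump larger than $r$ occurs in $[0,1]$ with probability at most $n\bar\nu(r)\le nr\e^{-\psi(r)}$. The compensator of such jumps contributes at most $1$. It remains to treat the martingale $\mathcal M$ formed with the jumps of size at most $r$.

Let $\theta=\beta\psi(r)/(8r)$, so that $\theta\le C\log r$. For $0<s\le r$, the choice $m=\lfloor r/s\rfloor+1$ gives $\psi(r)\le(2r/s)(h(s-)+\log r)$. Hence $\e^{\theta s}\le r^{\beta/4}\e^{h(s-)/4}$, and
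$$\int_{\{|u|\le r\}}\big(\e^{\pm\theta g}-1\mp\theta g\big)\,\nu_L(\dd u)\le n\theta^2r^{\beta/4}\int|u|^2\e^{h(|u|-)/4}\,\nu(\dd u).$$
The last integral is finite. Indeed, $h=0$ on $(0,s_0]$. On $\{|u|>s_0\}$ we use the Cauchy--Schwarz inequality, the fourth moment of $\nu$, and
$$\int_{\{|u|>s_0\}}\nu(\{u':|u'|\ge|u|\})^{-1/2}\,\nu(\dd u)\le2\bar\nu(s_0)^{1/2}.$$
The exponential supermartingale inequality now gives
$$\Pp\Big(\sup_{t\le1}|\mathcal M_t|>r-1\Big)\le2\exp\big(-\theta(r-1)+r^{\beta/2}\big).$$
Since $\psi(r)\ge cr^\beta$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:kick}
Let $M_1=(M+1)\vee4\sqrt n$. There is $C>0$ such that, for all large $R$, all $\tau\in[R^{-N_1-1},1/2]$ and all unit vectors $e\in\R^d$,
$$\Pp\Big(\sup_{t\le2\tau}|L_t|\le M_1R,\ \inf_{\tau\le t\le2\tau}\<L_t,e\>\ge R/M_1\Big)\ge\e^{-C\psi(R)}.$$
\end{lemma}

\begin{proof}
Let $m$ be a minimizer for $\psi(R)$, and put $s=R/m\ge s_0/2$. Choose a block $i$ with $|e^i|\ge n^{-1/2}$. In this block let
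$$S=\{u:\ s<|u|\le Ms,\ \<u,e^i\>\ge|u||e^i|/2\}.$$
Rotation invariance and \eqref{hT} give $\nu(S)\ge c\e^{-h(s)}$.

Require that $L$ has exactly $m$ jumps larger than $s_0/2$ during $[0,2\tau]$, all of them in $S$ and before time $\tau$. Require also that the martingale of the smaller jumps stays below $R/(4\sqrt n)$ in norm. These two conditions are independent, and together they imply the event in the statement. For large $R$ their probability is at least $c(\tau\nu(S))^m/m!$. Since $m\le CR$, this is at least $\exp(-Cm(h(s)+\log R))=\e^{-C\psi(R)}$.
\end{proof}

\begin{proposition}\label{prop:upper}
There are $c,C,N_2>0$ such that, for all large $r$, all $t\ge1$, all $z\in\mathcal X$ and all Borel sets $B$,
\begin{align}
\Pp\big(\V(Z^z_t)>\e^{-\lambda t}\V(z)+r\big)&\le C\e^{-c\psi(r)},\label{up1}\\
\mu(\V>r)&\le C\e^{-c\psi(r)},\label{up2}\\
P_t(z,B)&\le C\e^{-c\psi(r)}+\e^{\gamma dt}r^{N_2}|B|\quad\text{if }\V(z)\le r.\label{up3}
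\end{align}
\end{proposition}

\begin{proof}
By It\^o's formula and Lemma \ref{lem:Lyap},
$$\V(Z_t)\le\e^{-\lambda t}\V(z)+C+\int_0^t\!\!\int\e^{-\lambda(t-s)}g(s,u)\,\tilde{\mathcal N}(\dd s,\dd u),$$
where $g(s,u)=\V(X_s,V_{s-}+u)-\V(X_s,V_{s-})$ satisfies $|g|\le|u|$. Cut $[0,t]$ into unit intervals, counting back from $t$. The integral is then at most $\sum_{j\ge0}\e^{-\lambda j}\zeta_j$, where each $\zeta_j$ has the tail bound of Lemma \ref{lem:mart}. If this sum exceeds $r/2$, then $\zeta_j>cr\e^{\lambda j/2}$ for some $j$. By Lemma \ref{lem:psi}, this has probability at most
$$C\sum_{j\ge0}\exp\big(-c\,\e^{\beta\lambda j/2}\psi(r)\big)\le C\e^{-c\psi(r)}.$$
This proves \eqref{up1}. Letting $t\to\infty$ and using Lemma \ref{lem:psi} gives \eqref{up2}.

For \eqref{up3}, take $\tau=r^{-N_1}$ and $a=r^{-(N_1+2)/\alpha}$, and let $\Omega'=\Omega_a\cap\{\sup_{s\le\tau}|\ell_s|\le r/2\}$. By \eqref{Omega} and Lemma \ref{lem:mart}, applied to the coordinates of $L$,
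$$1-\Pp(\Omega')\le2n\e^{-cr^2}+\Pp\Big(\sup_{s\le1}|L_s|>r/3\Big)\le C\e^{-c\psi(r)}.$$
By Lemmas \ref{lem:short} and \ref{lem:two}, the measure $\Pp(Z_\tau\in\cdot\,,\Omega')$ has a density bounded by $r^{N_2}$ for some $N_2$. By Lemma \ref{lem:dual}, the evolution up to time $t$ multiplies this bound by at most $\e^{\gamma dt}$.
\end{proof}

The main estimate is a matching lower bound on $\mu$. Its proof steers the reversed process down to low energy. The steering uses feedback, so no control of the sensitivity of the Hamiltonian flow is needed.

\begin{proposition}\label{prop:lower}
There is $C_1>0$ such that, for all large $r$,
$$\mu(\dd y)\ge\e^{-C_1\psi(r)}\I_{\{\V(y)\le r\}}\,\dd y.$$
\end{proposition}

\begin{proof}
(1) {\it Descent by a fixed factor.} We claim that there are $\delta,t_1,C>0$ such that, for large $r$,
\begin{equation}\label{descent}
\int_0^{t_1+1}\hat P_t(y,\{\V\le r\})\,\dd t\ge\e^{-C\psi(r)}\qquad\text{if }\V(y)\le(1+\delta)r.
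\end{equation}
By Lemma \ref{lem:Lyap}, $(\mathscr D_-+\mathscr J)\V\le-\lambda\V+C_*(1+|w|)$ for some $C_*$. Put $\kappa=1\wedge(\lambda/(8C_*))$, and choose $\delta\in(0,1/3)$ with
\begin{equation}\label{delta}
(1+\delta)^4-\kappa^2M_1^{-4}<1.
\end{equation}

Let $\sigma$ be the first time at which $\hat Z^y$ enters $\{\V\le r/2\}\cup\{|w|\ge\kappa r\}$. Outside this set, $(\mathscr D_-+\mathscr J)\V\le-\lambda r/4$ for large $r$. Optional stopping gives
$$\E\V(\hat Z_\sigma)+\frac{\lambda r}4\,\E\sigma\le(1+\delta)r.$$
By Markov's inequality, $\Pp(\V(\hat Z_\sigma)\le(1+\delta)^2r)\ge\delta/2$, and $\Pp(\sigma>t_1)\le\delta/4$ for $t_1=32/(\lambda\delta)$. So with probability at least $\delta/4$ we have both $\sigma\le t_1$ and $\V(\hat Z_\sigma)\le(1+\delta)^2r\le2r$.

On this event, restart the process from $(x,v)=\hat Z_\sigma$, and let $w=w(x,v)$. Apply Lemma \ref{lem:kick} to the noise after time $\sigma$, again denoted by $L$, with
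$$R=\kappa rM_1^{-3},\qquad2\tau=(2r)^{-N_1},\qquad e=-w/|w|.$$
If $w=0$, take any unit vector $e$. Suppose that the event of that lemma occurs, and let $s\in[\tau,2\tau]$. If $\V(x,v)\le r/2$, then $\V(x,v+L_s)\le r/2+M_1R\le3r/4$. Otherwise $|w|\ge\kappa r$, and
$$\V(x,v+L_s)^2\le\V(x,v)^2-\frac{2\kappa rR}{M_1}+M_1^2R^2\le\big((1+\delta)^4-\kappa^2M_1^{-4}\big)r^2.$$
In both cases, Lemma \ref{lem:short} (with $2r$ for $r$) and \eqref{delta} give $\V(\hat Z_{\sigma+s})\le r$ for large $r$. By the strong Markov property, the left side of \eqref{descent} is at least $\frac\delta4\tau\e^{-C\psi(R)}$. Since $R\le r$ and $\psi(r)\ge\log r$, the claim follows.

(2) {\it Iteration.} Let $\check\mu$ be the image of $\mu$ under $J$. Let $\mathfrak m(r)$ be the largest constant such that $\check\mu(\dd y)\ge\mathfrak m(r)\,\dd y$ on $\{\V\le r\}$. It is positive by Proposition \ref{prop:Harris}. Invariance and Lemma \ref{lem:dual} give
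$$\check\mu(\dd y)\ge\mathfrak m(r)\,\hat P_t(y,\{\V\le r\})\,\dd y,\qquad t\ge0.$$
Averaging over $t\in[0,t_1+1]$ and using \eqref{descent}, we get
$$\mathfrak m((1+\delta)r)\ge\e^{-C\psi(r)}\mathfrak m(r).$$
Iterate this from a fixed large radius. By Lemma \ref{lem:psi}, the costs $\psi((1+\delta)^{-j}r)$ have sum at most $C\psi(r)$. Hence $\mathfrak m(r)\ge\e^{-C\psi(r)}$. We conclude with $\V\circ J\le2\V$ and $\psi(2r)\le4\psi(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}]
By Proposition \ref{prop:Harris} and Theorem \ref{thm:abs}(2), it remains to verify $({\bf H}_2)$. Put $b=\mu(A)\vee\mu(B)$. We may assume that $b$ is positive and small. Let $r$ be the largest power of $2$ with $(C_1+1)\psi(r)\le\log(1/b)$. Lemma \ref{lem:psi} and Proposition \ref{prop:lower} give
$$\psi(r)\ge\frac{\log(1/b)}{4(C_1+1)},\qquad|B\cap\{\V\le r\}|\le\e^{C_1\psi(r)}b\le\e^{-\psi(r)}.$$
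By \eqref{up2} and Lemma \ref{lem:psi}, there is $K\ge1$, independent of $b$, with $\mu(\V>Kr)\le Cb^2$. Fix $T\ge1$ with $K\e^{-\lambda T}\le1/2$. If $\V(z)\le Kr$, then \eqref{up1} and \eqref{up3} give
\begin{align*}
P_T(z,B)&\le P_T(z,\{\V>r\})+P_T(z,B\cap\{\V\le r\})\\
&\le C\e^{-c\psi(r/2)}+C\e^{-c\psi(Kr)}+\e^{\gamma dT}(Kr)^{N_2}\e^{-\psi(r)}\le Cb^\delta
\end{align*}
for some $\delta\in(0,1)$ independent of $b$. Therefore
$$\mu(\I_AP_T\I_B)\le\mu(\V>Kr)+Cb^\delta\mu(A)\le Cb^{1+\delta}.\qedhere$$
\end{proof}

\begin{proof}[Verification of Remark \ref{rem:ex}(a) and (b)]
In case (a), $U$ is comparable to $|x|^q$ at infinity, and we take for $\Xi$ a large multiple of $x$.

In case (b), the growth bounds and the compactness of sublevel sets are immediate. Adapting an idea from \cite{LM}, put
$$\Xi^i=x^i-\sum_lF(x^i-x^l),\qquad F(u)=\frac u{\sqrt{1+|u|^2}}.$$
The map $F$ is bounded, Lipschitz and monotone. With $r=|x^i-x^j|$, monotonicity gives
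$$\<\Xi^i-\Xi^j,x^i-x^j\>\le r^2\Big(1-\frac2{\sqrt{1+r^2}}\Big)\le-(\sqrt2-1)r^2\qquad\text{for }r\le1.$$
On $(0,1]$ we have $-r\Psi'(r)\ge c\Psi(r)\ge0$. On $[1,\infty)$ both $\Psi$ and $r\Psi'$ are bounded. So each pair contributes at least $c\Psi(r)-C$ to $\<\Xi,\nabla U\>$. Since $\Xi-x$ is bounded, the confinement contributes at least $c\sum_i|x^i|^q-C$. A large multiple of $\Xi$ therefore satisfies $({\bf A}_U)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:heavy} and \ref{thm:stable}}\label{sec4}
In this section $n=1$ and $({\bf B}_U)$ holds. After adding a constant to $U$, condition $({\bf A}_U)$ holds with $\Xi$ a multiple of $x$, and $\V$ is comparable to $1+|z|$. The maps $\phi_t$ are globally Lipschitz, uniformly for $t$ in bounded subsets of $\R$. The bound on $\mathscr D_+\V$ in Lemma \ref{lem:Lyap}, which needs no moment condition, and Gronwall's lemma give
\begin{equation}\label{flow}
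|\phi_t(z)|\le C\e^{-\lambda t}|z|+C,\qquad|Z_t-\phi_{t-s}(Z_s)|\le C_T\sup_{s\le s'\le t}|L_{s'}-L_s|
\end{equation}
for $0\le s\le t\le T$. Here $C$ does not depend on $T$.

\begin{lemma}\label{lem:N}
Condition $({\bf N})$ holds in each of the following cases:
\begin{enumerate}
\item[(1)] \eqref{over} holds;
\item[(2)] $\nabla U(x)=\mathsf Kx+o(|x|)$ with $\mathsf K$ as in Theorem \ref{thm:stable}, and \eqref{res} fails.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|u|=r$ and $y_t=\e^{\gamma t/2}x_t(u)/r$. Then $y_0=0$, $|\dot y_0|=1$ and
$$\ddot y_t=r^{-1}\e^{\gamma t/2}\Big(\frac{\gamma^2}4x_t(u)-\nabla U(x_t(u))\Big).$$
On $[0,T]$ we have $|x_t(u)|\le Cr$, so $\ddot y$ is bounded uniformly in large $r$. Hence $|\dot y|\ge1/2$ on a fixed interval $[0,t_0]$ with $t_0\le1/2$. By \eqref{over}, $\<y,\ddot y\>\ge-o(1)$ uniformly on $[0,T]$ as $r\to\infty$. For $t\in[1,T]$ we obtain
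$$\tfrac12|y_t|^2=\int_0^t(t-s)\big(|\dot y_s|^2+\<y_s,\ddot y_s\>\big)\,\dd s\ge\frac{t_0}8-o(1).$$

(2) Work in an orthonormal eigenbasis of $\mathsf K$, and let $e=d^{-1/2}(1,\dots,1)$. By Gronwall's lemma, $x_t(re)/r$ converges locally uniformly to $d^{-1/2}(a_1(t),\dots,a_d(t))$, where
$$\ddot a_i+\gamma\dot a_i+\kappa_ia_i=0,\qquad a_i(0)=0,\quad\dot a_i(0)=1.$$
If $\gamma^2\ge4\kappa_i$, then $a_i$ has no positive zero. Otherwise its zeros are the multiples of $2\pi/\sqrt{4\kappa_i-\gamma^2}$. So the $a_i$ have a common positive zero only if \eqref{res} holds.
\end{proof}

We now assume the hypotheses of Theorem \ref{thm:heavy}, including \eqref{gap}. Fix $T$ as in Theorem \ref{thm:abs}(3); constants may depend on it. Let $Z_0$ have law $\mu$. Define
$$\Gamma=\{\phi_{-s}(0,u):0\le s\le T,\ u\in\R^d\},\qquad\rho(z)=\operatorname{dist}(z,\Gamma),\qquad W=\sup_{s\le T}|L_s|,$$
and the three tails
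$$\Theta(r)=\mu(|z|>r),\qquad G(r)=\mu(\rho>r),\qquad H(r)=\Pp(W>r).$$
Thus $\Gamma$ consists of the states whose orbit meets $\{x=0\}$ within time $T$.

\begin{proposition}\label{prop:rec}
There are constants $c\in(0,1/2)$, $C$, $C_2$ and $r_1\ge1$ such that, with $\xi=r_1+C_2W$, for all large $r$,
\begin{align}
H(r)&\le H(cr)^2+CG(cr),\label{rec1}\\
10\,G(r)&\le\E\big[G(r-\xi);\,\xi\le r/2\big]+CH(cr)^2.\label{rec2}
\end{align}
\end{proposition}

\begin{proof}
(1) {\it A bound on $\Theta$.} Since $\phi_{-T}$ is Lipschitz, \eqref{flow} gives $|Z_T^z|\ge c|z|-C(1+W)$. So there is $M_0$ such that, for large $r$, $P_T(z,\{|\cdot|>r\})\ge1/2$ whenever $|z|>M_0r$. Theorem \ref{thm:abs}(3) gives $\Theta(M_0r)\le\Theta(r)/10$.

By \eqref{flow}, for a fixed large integer $j$, the condition $|Z_0|\le M_0r$ implies $|Z_{jT}|\le r/2+C+C\sup_{s\le jT}|L_s|$. By stationarity, $\Theta(r)\le\Theta(r)/10+jH(cr)$. Hence
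\begin{equation}\label{Theta}
\Theta(r)\le CH(cr)\quad\text{for large }r.
\end{equation}

(2) {\it Proof of \eqref{rec1}.} Call $u$ good if $|x_t(u)|\ge\varepsilon_1|u|$ for all $t\in[1,T+2]$. By $({\bf N})$ and the Lipschitz property of the flow, we can choose $\varepsilon_1>0$ so that on every large sphere the good points contain a cap of fixed angular radius. Rotation invariance gives $\nu(u\text{ good},\,|u|>r)\ge c\bar\nu(r)$.

Let $u$ be good, $t\in[1,2]$ and $z'=\phi_{-s}(0,u')\in\Gamma$. Since $\phi_s(z')$ has position $0$,
$$\varepsilon_1|u|\le|x_{t+s}(u)|\le|\phi_s(\phi_t(0,u))-\phi_s(z')|\le C|\phi_t(0,u)-z'|.$$
Thus $\rho(\phi_t(0,u))\ge c|u|$.

Consider the following event. First, $Z_0$ and the martingale of jumps of size at most $1$ on $[0,2]$ are bounded by a fixed large constant. Second, there is exactly one jump $u$ with $|u|>1$ in $[0,2]$; it occurs at a time $s\le1$, it is good, and $|u|>r$. This event has probability at least $c\bar\nu(r)$. On it, \eqref{flow} applied before and after the jump gives $|Z_2-\phi_{2-s}(0,u)|\le C$. Hence $\bar\nu(r)\le CG(cr)$ for large $r$.

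Finally, suppose that $W>3r$ and that no jump in $[0,T]$ exceeds $r$. Then $L$ leaves the ball of radius $r$ and afterwards moves by more than $r$. This is the argument of Hoffmann-J{\o}rgensen \cite{HJ}, and it gives $H(3r)\le H(r)^2+T\bar\nu(r)$. So \eqref{rec1} holds.

(3) {\it Proof of \eqref{rec2}.} Let $\tilde Z=\phi_{-T}(Z_T)$. By \eqref{flow}, $|\tilde Z-Z_0|\le C_2W$ for some $C_2$. Choose $r_1\ge1$ with $\Pp(C_2W\le r_1)\ge1/2$. For large $r$, Theorem \ref{thm:abs}(3) applies to $A=\{\rho>r\}$ and $B=\phi_T(\{\rho>r-r_1\})$. It gives
$$10\,G(r)\le\Pp\big(\rho(\tilde Z)>r-r_1\big).$$
The event on the right implies $\rho(Z_0)>r-\xi$. Since $Z_0$ and $\xi$ are independent, its part in $\{\xi\le r/2\}$ has probability at most the first term on the right of \eqref{rec2}.

Now let $\xi>r/2$. If $\delta$ is small and $r$ is large, the time $\sigma=\inf\{s:|L_s|>\delta r\}$ is at most $T$. Put $W'=\sup_{s\le T}|L_{\sigma+s}-L_\sigma|$. Suppose that $|Z_0|\le\delta r$ and $W'\le\delta r$. The position does not jump, so $|X_\sigma|\le C(1+\delta r)$ by \eqref{flow}. A second use of \eqref{flow} gives
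$$\rho(\tilde Z)\le|\tilde Z-\phi_{-\sigma}(0,V_\sigma)|\le C(1+\delta r)\le r-r_1,$$
provided $\delta$ was chosen small enough. Hence the remaining part of our event requires $\sigma\le T$ together with $|Z_0|>\delta r$ or $W'>\delta r$. By independence and the strong Markov property, its probability is at most $H(\delta r/2)(\Theta(\delta r)+H(\delta r))$. By \eqref{Theta} this is at most $CH(cr)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
The last assertion is Lemma \ref{lem:N}(1). To prove \eqref{moment}, fix the constants of Proposition \ref{prop:rec}. Decreasing $c$, we may assume that $\Pp(\xi>s)\le H(cs)$ for $s\ge2r_1$. Choose $\beta\in(0,1/4]$ with $c^\beta\ge9/10$. Choose $q_0\in(0,1/2)$ such that
\begin{equation}\label{q0}
4t^{27/20}+2Ct^{9/10}\le2t^{3/4},\qquad4Ct^{27/20}\le t\qquad\text{for }0<t\le q_0.
\end{equation}
Take $r_2\ge2r_1$ so large that \eqref{rec1} and \eqref{rec2} hold for $r\ge r_2$ and that $G(r_2)\vee H(r_2)\le q_0$. Put $q(r)=2^{-(r/r_2)^\beta}$, so that $q(cr)\le q(r)^{9/10}$. We claim that
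\begin{equation}\label{claim}
G(r)\le2q(r),\qquad H(r)\le2q(r)^{3/4}\qquad\text{for all }r>0.
\end{equation}

This is clear for $r\le r_2$, and also for $r>r_2$ with $q(r)\ge q_0$. For the remaining $r$ we use induction over intervals of length $r_1$, and assume that \eqref{claim} holds on $(0,r-r_1]$. Since $cr\le r-r_1$,
$$H(cr)\le2q(r)^{27/40},\qquad G(cr)\le2q(r)^{9/10}.$$
The bound on $H(r)$ follows from \eqref{rec1} and \eqref{q0}.

For $\xi\le r/2$ we have $r^\beta-(r-\xi)^\beta\le\beta\xi^\beta\le\xi^\beta/4$. As $\xi\ge r_1$, the induction hypothesis gives
$$G(r-\xi)\I_{\{\xi\le r/2\}}\le2q(r)Y,\qquad Y:=q(\xi)^{-1/4}\I_{\{\xi\le r/2\}}.$$
Moreover, $\Pp(\xi>s)\le2q(s)^{1/2}$ for $s\le r/2$. This is trivial for $s\le2r_1$, and otherwise it follows from the bound on $H(cs)$. Hence $\Pp(Y>y)\le2y^{-2}$ for $y\ge1$, and $\E Y\le3$. By \eqref{rec2} and \eqref{q0}, $10\,G(r)\le7q(r)$. This proves \eqref{claim}.

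A jump larger than $2r$ in $[0,T]$ forces $W>r$. So $1-\e^{-T\bar\nu(2r)}\le2q(r)^{3/4}$, and \eqref{moment} holds with exponent $\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Conditions $({\bf A}_\nu)$, with $r_0=\infty$, $({\bf B}_U)$ and \eqref{pmom} hold. So Proposition \ref{prop:Harris} gives $\mu$ and $({\bf H}_0)$. If \eqref{res} fails, then \eqref{gap} fails by Lemma \ref{lem:N}(2) and Theorem \ref{thm:heavy}. Assume now \eqref{res}. We verify $({\bf H}_1)$.

(1) {\it The linear equation.} Let $Y$, with semigroup $Q_t$, solve \eqref{SDE} with $\mathsf Kx$ in place of $\nabla U(x)$. Its drift matrix is
$$\mathsf A=\begin{pmatrix}0&I\\-\mathsf K&-\gamma I\end{pmatrix}.$$
Its invariant law $\mu_0$ is that of $\int_0^\infty\e^{s\mathsf A}(0,\dd L_s)$, and is symmetric $\alpha$-stable. By \eqref{res}, there is $t_*>0$ with $\e^{t_*\mathsf A}=\e^{-\gamma t_*/2}I$.

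Let $t$ be a positive multiple of $t_*$, and put $b=\e^{-\gamma t/2}$. Let $(\Sigma_s)_{s\ge0}$ be a L\'evy process such that $\Sigma_1$ has law $\mu_0$. In stationarity, $Y_t-bY_0$ is independent of $Y_0$. Comparing characteristic functions, we see that $(bY_0,Y_t)$ has the law of $(\Sigma_{b^\alpha},\Sigma_1)$.

We use the maximal correlation bound of \cite{DKS}, whose proof is short. The interval $[0,1]$ contains $\lfloor b^{-\alpha}\rfloor$ disjoint intervals of length $b^\alpha$. The conditional expectations of $g(\Sigma_1)-\mu_0(g)$ given the corresponding increments have equal norms, and they are projections onto mutually orthogonal subspaces. Bessel's inequality gives, for $g\ge0$,
\begin{equation}\label{lin}
\|Q_tg\|_{L^2(\mu_0)}\le\mu_0(g)+\lfloor b^{-\alpha}\rfloor^{-1/2}\|g\|_{L^2(\mu_0)}.
\end{equation}

(2) {\it Comparison.} Drive $Z$ and $Y$ by the same noise. Since $\e^{s\mathsf A}$ decays exponentially and $\nabla U(x)-\mathsf Kx$ is bounded, Duhamel's formula gives
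\begin{equation}\label{comp}
|Z_s^z-Y_s^{z'}|\le C_0(1+|z-z'|)\qquad\text{for all }s\ge0.
\end{equation}
Taking $z=z'=0$ and a weak limit point as $s\to\infty$, we obtain a coupling $(Z_\infty,Y_\infty)$ of $\mu$ and $\mu_0$ with $|Z_\infty-Y_\infty|\le C_0$.

Fix $\tau\in(0,1]$ with $\gamma\tau+\tau^2\sup\|\nabla^2U\|\le\varepsilon_0$. Lemma \ref{lem:two} then applies to every initial point and every path. For $f\ge0$ put
$$I_Rf(z)=\int_{\{|y-\e^{\tau\mathsf A}z|\le R\}}f(y)\,\dd y.$$
We need an upper and a lower bound for $P_\tau$ in terms of these averages.

For the upper bound, choose $a$ small and $R_0$ large so that $\Omega'=\Omega_a\cap\{\sup_{s\le\tau}|\ell_s|\le R_0\}$ has probability at least $15/16$. Write $P_\tau=S+S'$, where $Sf(z)=\E[f(Z_\tau^z);\Omega']$. On $\Omega'$, $|Z_\tau^z-\e^{\tau\mathsf A}z|$ is bounded uniformly in $z$. So Lemma \ref{lem:two} and the Cauchy--Schwarz inequality give, for some $R$,
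\begin{equation}\label{S}
Sf\le CI_Rf,\qquad\|S'f\|_2^2\le\tfrac1{16}\mu(P_\tau f^2)=\tfrac1{16}\|f\|_2^2.
\end{equation}

For the lower bound, take $a$ large instead. With positive probability, $\Omega_a$ occurs, $L''$ has only the selected jumps in $[0,\tau]$, and $\sup_{s\le\tau}|L'_s|\le1$. On this event $|Z_\tau(0)-\e^{\tau\mathsf A}z|$ is bounded independently of $a$ and $z$. The radius $c\tau a$ in Lemma \ref{lem:two} can be made as large as we wish. Therefore
\begin{equation}\label{IR}
I_{R'}f\le C_{R'}P_\tau f\qquad\text{for every }R'>0.
\end{equation}

(3) {\it Conclusion.} Let $g=I_{R_1}f$, where $R_1$ is so large that $I_Rf(z)\le g(z')$ whenever $|z-z'|\le C_0(1+C_0)$. By \eqref{comp}, \eqref{S} and \eqref{IR}, for some $R_2$,
$$P_tSf(Z_\infty)\le CQ_tg(Y_\infty),\qquad g(Y_\infty)\le I_{R_2}f(Z_\infty)\le CP_\tau f(Z_\infty).$$
The constants here do not depend on $t$. With \eqref{lin} and \eqref{S}, we obtain
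$$\|P_{t+\tau}f\|_2\le\Big(\tfrac14+C\lfloor b^{-\alpha}\rfloor^{-1/2}\Big)\|f\|_2+C\|f\|_1.$$
For a large multiple $t$ of $t_*$ this is $({\bf H}_1)$. Theorem \ref{thm:abs}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity of \eqref{moment} is Theorem \ref{thm:heavy}. Conversely, \eqref{moment} gives $-\log\bar\nu(r)\ge r^\beta-C$. If $\chi=1$, then $-\log\bar\nu(2^j)$ grows subexponentially in $j$, which is a contradiction. So $\chi>1$, and $({\bf T})$ holds with $M=2^j$ for a large $j$. Since $({\bf B}_U)$ implies $({\bf A}_U)$ up to an additive constant, Theorem \ref{thm:light} applies.
\end{proof}

\end{document}
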